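\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nt}{\widetilde N}

\begin{document}

\title[A short proof for critical SPDEs with L\'evy noise]
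{A short proof of global well-posedness for critical SPDEs with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bechtel, Germ and Veraar proved global well-posedness for quasilinear stochastic
evolution equations with critical nonlinearities, singular drift and L\'evy noise,
on Gelfand triples that need not be compact. We give a short, self-contained proof
of their theorem in its full generality. It needs no maximal regularity, maximal
solutions, blow-up criteria or tightness. Two spectral Galerkin approximations are
compared under an exponential weight. The weight is a product with one factor for
each approximation, so the projection error is bilinear, and an iterated weak limit
shows that a subsequence is Cauchy in probability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The variational approach is due to Lions \cite{Lio} for deterministic equations and
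to Pardoux \cite{Par} and Krylov--Rozovskii \cite{KR} for stochastic ones. It solves
an equation $u'+A(u)=0$ on a Gelfand triple $(\cV,\cH,\cV^*)$ by passing to the limit
in Galerkin approximations. The limit is identified through a one-sided Lipschitz
bound on $A$. Two forms of this bound matter here:
\begin{align*}
-2\langle A(u)-A(v),u-v\rangle&\le L(v)\|u-v\|_\cH^2
 &&\text{(local)},\\
-2\langle A(u)-A(v),u-v\rangle&\le (L(u)+L(v))\|u-v\|_\cH^2
 &&\text{(fully local)}.
\end{align*}
In the first case the weight $\exp(-\int L(v))$ depends only on the test process $v$,
and the monotonicity method extends to multiplicative noise \cite{LR,BLZ}. In the
second case the weight also depends on the approximation. The existence proofs in
\cite{RSZ,KM} then use tightness, and they assume that $\cV\hookrightarrow\cH$ is
compact.

\subsection{Critical nonlinearities}
Agresti and Veraar \cite{AV} avoided compactness by working with local Lipschitz
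conditions in the interpolation spaces $\cV_\theta=[\cV^*,\cV]_\theta$. Bechtel, Germ
and Veraar \cite{BGV} extended this theory to L\'evy noise, to coefficients that are
singular in time, and to nonlinearities with
\begin{equation}\label{eq:Fintro}
\begin{gathered}
\|F(u)-F(v)\|_\alpha\le c\,(1+\|u\|_\beta^\rho+\|v\|_\beta^\rho)\|u-v\|_\beta,\\
(1+\rho)(2\beta-1)\le 1+2\alpha,
\end{gathered}
\end{equation}
where $0\le\alpha\le\frac12<\beta\le1$ and $\rho>0$. For example, the Allen--Cahn
nonlinearity on $\cH=L^2(\R^2)$ gives equality, with
$(\alpha,\beta,\rho)=(\frac12,\frac56,2)$.

The proof in \cite{BGV} has several stages. Stochastic maximal regularity for the
linear equation is obtained by the method of continuity. A truncated fixed point
problem gives local solutions, which are extended to a maximal one. A blow-up
criterion is then proved, which requires control of a possible jump at the maximal
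time, and coercivity rules out blow-up.

\subsection{Our goal}
We show that none of these stages is needed for the main results of \cite{BGV}, which
are global existence and uniqueness with the energy estimate \cite[Theorem~7.1]{BGV}
and continuous dependence \cite[Theorem~7.5]{BGV}. We use only the spectral theorem,
weak compactness in Hilbert spaces, Banach's fixed point theorem, and the textbook
stochastic calculus listed in Subsection~\ref{ss:calculus}. The local theory of
\cite{BGV} also applies to non-coercive equations, and we do not reprove that part.

\subsection{The setting and main result}
We study the equation
\begin{equation}\label{eq:spde}
\begin{aligned}
du+A(t,u(t))\,dt&=B(t,u(t))\,dW(t)+\int_Z C(t,u(t-),z)\,\Nt(dz,dt),\\
u(0)&=u_0.
\end{aligned}
\end{equation}
Here $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, and $\Nt$
is a compensated Poisson random measure with $\sigma$-finite characteristic measure
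$\nu$ on $Z$. The general results, for quasilinear equations with random and singular
coefficients, are Theorems~\ref{thm:global} and~\ref{thm:dep}. The following
semilinear case is \cite[Theorem~1.1]{BGV}; see Remark~\ref{rem:reading} for the
condition on $G$ and $H$.

\begin{theorem}\label{thm:intro}
Let $A=A_0-F$, $B=B_0+G$ and $C=C_0+H$, where $A_0$, $B_0$ and $C_0$ are bounded
linear operators from $\cV$ to $\cV^*$, $\cL_2(U,\cH)$ and $L^2(Z,\cH;\nu)$. Assume
that $F:\cV\to\cV^*$ satisfies \eqref{eq:Fintro}, and that $G$ and $H$ are Lipschitz
with respect to $\|\cdot\|_\gamma$ for some $\gamma<1$. Assume also that there are
$\kappa,c>0$ such that, for all $v\in\cV$,
\begin{gather*}
\langle A_0v,v\rangle-\tfrac12\|B_0v\|_{\cL_2(U,\cH)}^2
-\tfrac12\|C_0v\|_{L^2(Z,\cH;\nu)}^2\ge\kappa\|v\|_\cV^2-c\|v\|_\cH^2,\\
\langle F(v),v\rangle\le c\|v\|_\cH^2 .
\end{gather*}
Then \eqref{eq:spde} has a unique global solution for each $\cF_0$-measurable
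$u_0\in L^2(\Omega;\cH)$. It depends continuously on $u_0$ in probability, and
\[
\E\sup_{t\le T}\|u(t)\|_\cH^2+\E\int_0^T\|u\|_\cV^2\,dt\le c_T(1+\E\|u_0\|_\cH^2).
\]
\end{theorem}

\subsection{Overview of the paper and the method of proof}
Section~\ref{sec:prelim} contains It\^o's formula and a weighted energy inequality,
which is used for all our estimates. In Section~\ref{sec:setting} we show that the
hypotheses of \cite{BGV} imply a fully local monotonicity condition, and we derive
the a-priori estimates.

The main step is in Section~\ref{sec:galerkin}. Let $u_n$ be the Galerkin
approximation associated with a spectral projection $P_n$. Put $Q_n=1-P_n$ and
$\Sigma=(B,C)$, and let $\zeta_n$ be the weight $\exp(-\int L(u_n))$, set to zero
once $u_n$ becomes large. The natural weight for $u_n-u_m$ is the \emph{product}
$\zeta_n\zeta_m$. For $n\ge m$, the energy inequality therefore bounds
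$\E\int\zeta_n\zeta_m\|u_n-u_m\|_\cV^2\,dt$ by a small initial error and a multiple of
\[
\E\int_0^T\Big[\big(\zeta_m\Sigma(u_m),\,Q_m\,\zeta_n\Sigma(u_n)\big)
-\big\langle\zeta_mA(u_m),\,Q_m\,\zeta_nu_n\big\rangle\Big]\,dt .
\]
This is linear in $x_n=\zeta_n(u_n,\Sigma(u_n))$, and $(x_n)$ is bounded in a Hilbert
space. As $n\to\infty$ along a subsequence, $x_n$ is replaced by a weak limit $x$,
which we never have to identify. As $m\to\infty$, we have $Q_mx\to0$ strongly. So the
subsequence is Cauchy in probability. In Section~\ref{sec:global} we pass to the limit
by continuity of the coefficients.

\subsection{Related literature}
Several ingredients are known. Exponential weights were used for the stochastic
Navier--Stokes equations by Schmalfuss \cite{Sch} and Breckner \cite{Bre}, and in the
abstract setting in \cite{LR,BLZ}. Lemma~\ref{lem:weight}(2) is an elementary
stochastic Gronwall inequality; see \cite{Gei} for sharp ones. Proving It\^o's
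formula by regularization is the method of \cite{Par,Kry} and \cite{BGV}. Estimates
of the kind behind the monotonicity condition \eqref{eq:M} occur in the proof of
\cite[Proposition~7.6]{BGV}, where they serve for continuous dependence.

The closest existence argument is the pairwise comparison of stopped Galerkin
approximations of Glatt-Holtz and Ziane \cite{GZ}, developed further in
\cite{GCL,Goo}. There the projection error is made small by a bound in a stronger
norm, and our hypotheses provide no such bound. What we add is the factorization of
the weight followed by the iterated weak limit, together with the estimate
\eqref{eq:residual}, which covers the endpoint $\alpha=\frac12$ in \eqref{eq:Fintro}.
We know of no earlier use of this argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gelfand triple}
Let $\cV\hookrightarrow\cH$ be a dense embedding of real separable Hilbert spaces,
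normalized so that $\|v\|_\cH\le\|v\|_\cV$. There is a self-adjoint operator
$\Lambda\ge1$ on $\cH$ with domain $\cV$ and $\|v\|_\cV=\|\Lambda v\|_\cH$, and the
norm of $\cV_\theta=[\cV^*,\cV]_\theta$ can be taken to be
$\|x\|_\theta=\|\Lambda^{2\theta-1}x\|_\cH$; see \cite[Chapter~1]{LM}. These norms
increase with $\theta\in[0,1]$, and for $\beta\in[\frac12,1]$
\begin{equation}\label{eq:interp}
|\langle a,y\rangle|\le\|a\|_\theta\|y\|_{1-\theta},\qquad
\|y\|_\beta\le\|y\|_\cV^{2\beta-1}\|y\|_\cH^{2-2\beta}.
\end{equation}
A pair $(p,\theta)\in[1,2]\times[0,1]$ is \emph{admissible} if
$\theta\ge\frac1p-\frac12$. With $p'$ the conjugate exponent, we then have
\begin{equation}\label{eq:adm}
\|y\|_{1-\theta}\le\|y\|_{\frac12+\frac1{p'}}\le\|y\|_\cV^{2/p'}\|y\|_\cH^{1-2/p'}.
\end{equation}

Put $P_n=\one_{[1,n]}(\Lambda)$ and $Q_n=1-P_n$. These are orthogonal projections in
each of $\cV$, $\cH$ and $\cV^*$, and $P_n\to1$ strongly in each of these spaces.
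Moreover, $\langle P_na,y\rangle=\langle a,P_ny\rangle$ and
\begin{equation}\label{eq:bern}
\|P_nx\|_\cV\le n\|P_nx\|_\cH\le n^2\|x\|_{\cV^*},\qquad
\|Q_ny\|_\cH\le n^{-1}\|Q_ny\|_\cV .
\end{equation}
The range $\cH_n$ of $P_n$ may have infinite dimension.

\subsection{Stochastic calculus}\label{ss:calculus}
The filtration $(\cF_t)$ satisfies the usual conditions, and $W$ and $N$ are a Wiener
process and a Poisson random measure with respect to it. Vector-valued maps are
called measurable if they are strongly measurable, and ``a.e.'' refers to
$\P\otimes dt$. A time $T<\infty$ is fixed until Section~\ref{sec:global}.

The two noises are treated together. Let $\cE=\cL_2(U,\cH)\oplus L^2(Z,\cH;\nu)$. The
projections $P_n$ act on $\cE$ by composition; they are orthogonal there and converge
strongly to $1$. A progressive process $S=(S^1,S^2)$ with paths in $L^2(0,T;\cE)$
agrees a.e.\ with a predictable one. Using any such version, put
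\[
I(S)(t)=\int_0^tS^1\,dW+\int_0^t\!\int_ZS^2\,\Nt(dz,ds).
\]
We use the following standard facts; see \cite{IW,Met}.
\begin{enumerate}
\item[(S1)] $I(S)$ is a c\`adl\`ag local martingale in $\cH$ with quadratic variation
\[
[I(S)]_t=\int_0^t\|S^1\|_{\cL_2(U,\cH)}^2\,ds+\int_0^t\!\int_Z\|S^2\|_\cH^2\,N(dz,ds).
\]
The process $[I(S)]_t-\int_0^t\|S\|_\cE^2\,ds$ is a local martingale, and
$\E[I(S)]_\sigma=\E\int_0^\sigma\|S\|_\cE^2\,ds$ for stopping times $\sigma\le T$.
\item[(S2)] If $S_n\to S$ in $L^2(0,T;\cE)$ in probability, then $I(S_n)\to I(S)$
uniformly on $[0,T]$ in probability.
\item[(S3)] If $y$ is predictable with bounded paths in $\cH$, then
$\int(y,dI(S))_\cH$ is a scalar integral of the same type. Its integrand has norm at
most $\|y\|_\cH\|S\|_\cE$, and its quadratic variation is at most
$\int\|y\|_\cH^2\,d[I(S)]$.
\item[(S4)] Formula \eqref{eq:ito} below holds when $a$ has paths in $L^1(0,T;\cH)$.
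\item[(S5)] (Davis' inequality) A real local martingale with $M(0)=0$ satisfies
$\E\sup_{t\le T}|M(t)|\le c\,\E[M]_T^{1/2}$.
\end{enumerate}

\subsection{It\^o formula}

\begin{definition}
Let $\tau\le T$ be a stopping time and let $u(0):\Omega\to\cH$ be $\cF_0$-measurable.
Let $a$ and $S$ be progressive, with values in $\cV^*$ and $\cE$. Suppose that almost
surely $S\in L^2(0,\tau;\cE)$ and there is $0\le L\in L^1(0,\tau)$ with
\begin{equation}\label{eq:drift}
|\langle a(t),y\rangle|\le L(t)^{1/2}\|y\|_\cV+L(t)\|y\|_\cH,\qquad y\in\cV,
\end{equation}
for almost every $t$. The $\cV^*$-valued process $u(t)=u(0)-\int_0^ta\,ds+I(S)(t)$ is
an \emph{It\^o process on $[0,\tau]$ with coefficients $(a,S)$} if almost surely
$u\in L^\infty(0,\tau;\cH)\cap L^2(0,\tau;\cV)$.
\end{definition}

A difference of It\^o processes is again an It\^o process.

\begin{proposition}[It\^o formula]\label{prop:ito}
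An It\^o process is c\`adl\`ag in $\cH$, and almost surely, for all $t\le\tau$,
\begin{equation}\label{eq:ito}
\|u(t)\|_\cH^2=\|u(0)\|_\cH^2-2\int_0^t\langle a,u\rangle\,ds
+2\int_0^t(u(s-),dI(S))_\cH+[I(S)]_t .
\end{equation}
\end{proposition}

\begin{proof}
The process $u$ is c\`adl\`ag in $\cV^*$, and closed balls of $\cH$ are closed in
$\cV^*$. Hence $\|u(t)\|_\cH$ for $t<\tau$ and $\|u(t-)\|_\cH$ for $0<t\le\tau$ are
at most $\|u\|_{L^\infty(0,\tau;\cH)}$. The jump at $\tau$ is a jump of $I(S)$, so
$u(\tau)\in\cH$ as well.

By (S4), formula \eqref{eq:ito} holds for $P_nu$. Its right-hand side converges to
that of \eqref{eq:ito}, uniformly in $t$ in probability. This follows from (S2) and
(S3), because by dominated convergence
\[
\int_0^\tau\big(L^{1/2}\|Q_nu\|_\cV+L\|Q_nu\|_\cH
+\|Q_nu\|_\cH^2\|S\|_\cE^2\big)\,ds+[I(Q_nS)]_\tau\longrightarrow0
\]
almost surely. The left-hand side tends to $\|u(t)\|_\cH^2$ for every $t$. This
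proves \eqref{eq:ito}. It also shows that
$\|Q_nu\|_\cH^2=\|u\|_\cH^2-\|P_nu\|_\cH^2\to0$ uniformly in $t$ in probability.
Since $P_nu$ is c\`adl\`ag in $\cH$, so is $u$.
\end{proof}

For an It\^o process $u$ on $[0,\tau]$ and $R>0$ we write
\begin{align*}
\|u\|_{\cM(\tau)}^2&=\sup_{t\le\tau}\|u(t)\|_\cH^2+\int_0^\tau\|u\|_\cV^2\,ds,\\
\tau_R(u)&=\inf\Big\{t\in[0,\tau]:\|u(t)\|_\cH^2+\int_0^t\|u\|_\cV^2\,ds\ge R^2\Big\},
\end{align*}
with $\inf\emptyset=\infty$. If the stopping time $\tau_R(u)$ is finite, the infimum
is attained. If it is infinite, then $\|u\|_{\cM(\tau)}\le2R$. In both cases
$\|u\|_\cH\le R$ before $\tau_R(u)$, and
$\int_0^{\tau\wedge\tau_R(u)}\|u\|_\cV^2\,ds\le R^2$.

\begin{lemma}[Weighted energy inequality]\label{lem:weight}
Let $w$ be an It\^o process on $[0,\tau]$ with coefficients $(a,S)$. Let $K\ge0$ be
progressive and let $\cD\ge0$ and $r$ be measurable, all with paths in $L^1(0,\tau)$.
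Put $\zeta(t)=\exp(-\int_0^tK\,ds)$ and suppose that
\[
\cD-2\langle a,w\rangle+\|S\|_\cE^2\le K\|w\|_\cH^2+r\quad\text{a.e.\ on }[0,\tau).
\]
\begin{enumerate}
\item If $\Gamma\in\cF_0$ and
$\E\one_\Gamma(\|w(0)\|_\cH^2+\int_0^\tau\zeta|r|\,ds)<\infty$, then
\[
\E\one_\Gamma\Big(\zeta(\tau)\|w(\tau)\|_\cH^2+\int_0^\tau\zeta\cD\,ds\Big)
\le\E\one_\Gamma\Big(\|w(0)\|_\cH^2+\int_0^\tau\zeta r\,ds\Big).
\]
\item If $\cD=\kappa\|w\|_\cV^2$ and $r=\delta K$ with constants $\kappa\in(0,1]$ and
$\delta\ge0$, then for all $R,b,\ell>0$
\[
\P\Big(\tau_R(w)\le\tau,\ \|w(0)\|_\cH\le b,\ \int_0^\tau K\,ds\le\ell\Big)
\le\frac{(b^2+\delta)e^{\ell}}{\kappa R^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ito} and the product rule,
\begin{equation}\label{eq:path}
\zeta(t)\|w(t)\|_\cH^2+\int_0^t\zeta\cD\,ds\le\|w(0)\|_\cH^2+\int_0^t\zeta r\,ds+M(t),
\end{equation}
where $M$ is the local martingale
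\[
M(t)=2\int_0^t(\zeta w(s-),dI(S))_\cH+\int_0^t\zeta\,d[I(S)]
-\int_0^t\zeta\|S\|_\cE^2\,ds .
\]
Multiply by $\one_\Gamma$ and take expectations along a localizing sequence. Fatou's
lemma on the left and dominated convergence on the right give (1).

For (2), apply (1) on $[0,\tau\wedge\tau_R(w)]$ with $\Gamma=\{\|w(0)\|_\cH\le b\}$.
The right-hand side is at most $b^2+\delta$, because $\int\zeta K\,ds\le1$. On the
event in (2), the random variable on the left is at least $\kappa e^{-\ell}R^2$.
\end{proof}

\section{The extended variational setting}\label{sec:setting}

\subsection{Setting and notion of solution}
We suppress $(\omega,t)$ and write $\Sigma=(B,C)$, which takes values in $\cE$. The
coefficients have the form
\begin{align*}
A(v)&=A_L(v)v+A_S(v)v-F(v)-f,\\
B(v)&=B_0(v)v+G(v)+g,\qquad C(v)=C_0(v)v+H(v)+h,
\end{align*}
where $A_L(v)$, $A_S(v)$, $B_0(v)$ and $C_0(v)$ are linear operators. We set
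$A_0=A_L+A_S$ and $\Sigma_0=(B_0,C_0)$. All these maps are jointly measurable, with
respect to the predictable $\sigma$-algebra for $C_0$, $H$ and $h$ and the
progressive one otherwise.

Each term $X$ has a pair of exponents $(\alpha_X,\beta_X)$, as follows.
\[
\begin{array}{c|cccc|ccc}
X&A_L&A_S&B_0&C_0&F&G&H\\ \hline
\alpha_X&0&\alpha_A&0&0&\alpha_F&0&0\\
\beta_X&1&\beta_A&\beta_B&\beta_C&\beta_F&\beta_G&\beta_H
\end{array}
\]
Here $\alpha_A,\alpha_F\in[0,\frac12]$, $\beta_A,\beta_B,\beta_C\in[\frac12,1]$ and
$\beta_F,\beta_G,\beta_H\in(\frac12,1]$. A norm $\|\cdot\|$ without a subscript is
that of the target space. This is $\cV_{\alpha_X}$ for the drift terms $A_L,A_S,F$,
it is $\cL_2(U,\cH)$ for $B_0,G$, and it is $L^2(Z,\cH;\nu)$ for $C_0,H$. In this
notation, the hypotheses of \cite[Assumption~5.1 and Theorem~7.1]{BGV} are the
following.

\begin{assumption}\label{ass:local}
For every $T>0$ and every integer $R\ge1$, the following hold a.e.\ on
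$\Omega\times[0,T]$, for all $u,v,y\in\cV$ with $\|u\|_\cH,\|v\|_\cH\le R$. The
constants and functions may depend on $R$ and $T$.
\begin{enumerate}
\item For $X\in\{A_L,A_S,B_0,C_0\}$ there is $0\le K_X\in L^{r_X}(0,T)$, where
$1/r_X=1+\alpha_X-\beta_X$, such that
\[
\|X(u)y\|\le K_X\|y\|_{\beta_X},\qquad
\|X(u)y-X(v)y\|\le K_X\|u-v\|_\cH\|y\|_{\beta_X}.
\]
\item For $Y\in\{F,G,H\}$ there are $c\ge0$ and $\rho_Y>0$ with
$(1+\rho_Y)(2\beta_Y-1)\le1+2\alpha_Y$ such that
$\|Y(u)\|\le c(1+\|u\|_{\beta_Y}^{1+\rho_Y})$ and
\[
\|Y(u)-Y(v)\|\le c\big(1+\|u\|_{\beta_Y}^{\rho_Y}+\|v\|_{\beta_Y}^{\rho_Y}\big)
\|u-v\|_{\beta_Y}.
\]
\item There are $\kappa_R>0$ and $0\le\phi_R\in L^1(0,T)$ such that
\[
\langle A_0(u)y,y\rangle-\tfrac12\|\Sigma_0(u)y\|_\cE^2
\ge\kappa_R\|y\|_\cV^2-\phi_R\|y\|_\cH^2 .
\]
\end{enumerate}
Moreover, $f$ is a finite sum of progressive processes $f_i$ with paths in
$L^{p_i}(0,T;\cV_{\theta_i})$ for admissible pairs $(p_i,\theta_i)$, and $(g,h)$ has
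paths in $L^2(0,T;\cE)$.
\end{assumption}

\begin{assumption}\label{ass:coercive}
For every $T>0$ there are constants $\kappa,\eta>0$ and nonnegative
$\phi\in L^1(0,T)$, $\psi\in L^0(\Omega;L^1(0,T))$ and finitely many
$\psi_i\in L^0(\Omega;L^{\tilde p_i}(0,T))$, with admissible pairs
$(\tilde p_i,\tilde\theta_i)$, such that a.e., for all $v\in\cV$,
\[
\langle A(v),v\rangle-(\tfrac12+\eta)\|\Sigma(v)\|_\cE^2
\ge\kappa\|v\|_\cV^2-\phi\|v\|_\cH^2-\psi-\sum_i\psi_i\|v\|_{1-\tilde\theta_i}.
\]
\end{assumption}

Both assumptions are in force from now on. We may assume $\kappa,\kappa_R\le1$. For
the given $T$, put
\[
\Psi=\|\psi\|_{L^1(0,T)}+\sum_i\|\psi_i\|_{L^{\tilde p_i}(0,T)}^2 .
\]

\begin{remark}\label{rem:reading}
Two statements in \cite{BGV} have to be read as they are used there. First, the
square on the norm of the jump coefficient is missing from the displayed coercivity
conditions of Assumption~5.1 and Theorem~7.1. It is present in Theorem~1.1 and in the
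proof of Theorem~7.1. Second, ``Lipschitz'' for $G$ and $H$ in Theorem~1.1 refers to
a norm $\|\cdot\|_\gamma$ with $\gamma<1$, as Assumption~5.1 requires. Lipschitz
continuity in the norm of $\cV$ would admit the ill-posed equation
$du=u_{xx}\,dt+2u_x\,dW$.
\end{remark}

\begin{definition}
Let $\tau$ be a bounded stopping time. An adapted process $u$ is a \emph{solution} to
\eqref{eq:spde} on $[0,\tau]$ if almost surely
$u\in D([0,\tau];\cH)\cap L^2(0,\tau;\cV)$ and
\[
u(t)=u_0-\int_0^tA(u)\,ds+I(\Sigma(u))(t),\qquad t\le\tau .
\]
A \emph{global solution} is a solution on every $[0,T]$. It is \emph{unique} if every
solution on any $[0,\tau]$ with the same initial value agrees with it on $[0,\tau]$.
\end{definition}

As usual, $u$ is replaced by $0$ inside the coefficients on the null set where it is
not in $\cV$. The process $C(t,u(t-))$ is a predictable version of $C(t,u(t))$, so
this is equation \eqref{eq:spde}. Our notion of uniqueness includes uniqueness among
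the local solutions of \cite{BGV}, as one sees along a localizing sequence.

\subsection{Reduction to fully local monotonicity}
The next lemma contains everything we need from Assumption~\ref{ass:local}.

\begin{lemma}\label{lem:reduce}
For every integer $R\ge1$ there are $c_R\ge1$ and a progressive process $k_R\ge1$
with paths in $L^1(0,T)$ such that, with $L_R(v)=k_R+c_R\|v\|_\cV^2$, the following
hold a.e. If $u,v,y\in\cV$ and $\|u\|_\cH,\|v\|_\cH\le R$, and if $w=u-v$ and
$K=L_R(u)+L_R(v)$, then
\begin{gather}
\kappa_R\|w\|_\cV^2-2\langle A(u)-A(v),w\rangle+\|\Sigma(u)-\Sigma(v)\|_\cE^2
\le K\|w\|_\cH^2,\tag{M}\label{eq:M}\\
\|A(u)-A(v)\|_{\cV^*}\le K\|w\|_\cV,\qquad
\|\Sigma(u)-\Sigma(v)\|_\cE^2\le K\|w\|_\cV^2,\tag{L}\label{eq:L}\\
|\langle A(v),y\rangle|\le L_R(v)^{1/2}\|y\|_\cV+L_R(v)\|y\|_\cH,\qquad
\|\Sigma(v)\|_\cE^2\le L_R(v).\tag{G}\label{eq:G}
\end{gather}
There is also a progressive $\chi\ge0$ with paths in $L^1(0,T)$ such that a.e.
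\begin{equation}\tag{C}\label{eq:C}
\kappa\|v\|_\cV^2-2\langle A(v),v\rangle+\|\Sigma(v)\|_\cE^2
\le\chi\,(1+\|v\|_\cH^2),\qquad v\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
Implicit constants may depend on $R$ and $T$, but not on $(\omega,t)$ or on the
vectors. Put $\mu=k+\|u\|_\cV^2+\|v\|_\cV^2$, where
\[
k=1+\phi_R+\sum_{X:\,r_X<\infty}K_X^{r_X}+\sum_i\|f_i\|_{\theta_i}^{p_i}
+\|(g,h)\|_\cE^2 .
\]
We take $L_R(v)=c_R(k+\|v\|_\cV^2)$ with $c_R$ large, so it suffices to prove
\eqref{eq:M}, \eqref{eq:L} and \eqref{eq:G} up to constants in terms of $\mu$.

\textbf{Step 1}: rescaled norms. For $\beta\in[\frac12,1]$ let
\[
[y]_\beta=\mu^{1-\beta}\|y\|_\beta,\qquad |y|_\mu=\|y\|_\cV+\mu^{1/2}\|y\|_\cH .
\]
By \eqref{eq:interp} and Young's inequality, $[y]_\beta\le|y|_\mu$, and for every
$\eps>0$
\begin{equation}\label{eq:small}
[y]_\beta\le\eps\|y\|_\cV+c_\eps\mu^{1/2}\|y\|_\cH\qquad\text{if }\beta<1 .
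\end{equation}
We have $K_X\lesssim\mu^{1+\alpha_X-\beta_X}$ and
$\|u\|_\beta+\|v\|_\beta\lesssim\mu^{\beta-1/2}$. The condition on $\rho_Y$ says
exactly that $\rho_Y(\beta_Y-\frac12)\le1+\alpha_Y-\beta_Y$. Hence
\begin{equation}\label{eq:scaled}
\begin{gathered}
\|X(u)w\|\lesssim\mu^{\alpha_X}[w]_{\beta_X},\qquad
\|(X(u)-X(v))v\|\lesssim\mu^{\alpha_X}[w]_{1/2},\\
\|Y(u)-Y(v)\|\lesssim\mu^{\alpha_Y}[w]_{\beta_Y}.
\end{gathered}
\end{equation}
For noise terms the power of $\mu$ is zero. For drift terms it disappears in the
pairing, because
\begin{equation}\label{eq:pair}
|\langle a,y\rangle|\le\mu^{-\alpha}\|a\|_\alpha[y]_{1-\alpha},
\qquad\alpha\in[0,\tfrac12].
\end{equation}

\textbf{Step 2}: proof of \eqref{eq:L} and \eqref{eq:G}. Since
$X(u)u-X(v)v=X(u)w+(X(u)-X(v))v$, Step~1 gives
\begin{equation}\label{eq:lip}
|\langle A(u)-A(v),y\rangle|\lesssim|w|_\mu|y|_\mu,\qquad
\|\Sigma(u)-\Sigma(v)\|_\cE\lesssim|w|_\mu .
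\end{equation}
Now \eqref{eq:L} follows from $|y|_\mu\le2\mu^{1/2}\|y\|_\cV$. For \eqref{eq:G} take
$u=0$, so that $|w|_\mu\lesssim\mu^{1/2}$. It remains to bound $A(0)=-F(0)-f$ and
$\Sigma(0)$. Clearly $\|F(0)\|_{\cV^*}\lesssim1$ and
$\|\Sigma(0)\|_\cE\lesssim\mu^{1/2}$, and by \eqref{eq:adm}
\[
|\langle f_i,y\rangle|\le\mu^{1/p_i}\|y\|_{\frac12+\frac1{p_i'}}
=\mu^{1/2}[y]_{\frac12+\frac1{p_i'}}\le\mu^{1/2}|y|_\mu .
\]

\textbf{Step 3}: proof of \eqref{eq:M}. Write $A(u)-A(v)=A_0(u)w+a$ and
$\Sigma(u)-\Sigma(v)=\Sigma_0(u)w+S$. The remainders $a$ and $S$ are sums of terms of
the last two types in \eqref{eq:scaled}. By Assumption~\ref{ass:local}(3),
\begin{multline*}
2\kappa_R\|w\|_\cV^2-2\langle A(u)-A(v),w\rangle+\|\Sigma(u)-\Sigma(v)\|_\cE^2\\
\le2\phi_R\|w\|_\cH^2+2|\langle a,w\rangle|+2\|\Sigma_0(u)w\|_\cE\|S\|_\cE+\|S\|_\cE^2 .
\end{multline*}
By \eqref{eq:scaled} and \eqref{eq:pair}, the last three terms are bounded by a
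constant times a sum of products $[w]_\beta[w]_{\beta'}$. In each product
$\min\{\beta,\beta'\}<1$. Indeed, $\rho_Y>0$ implies that $\beta_Y=1$ is possible
only if $\alpha_Y>0$. In that case $Y=F$ and the other factor is $[w]_{1-\alpha_F}$.
By \eqref{eq:small} and Young's inequality, the three terms are therefore at most
$\kappa_R\|w\|_\cV^2+c\mu\|w\|_\cH^2$. This proves \eqref{eq:M}.

\textbf{Step 4}: proof of \eqref{eq:C}. By \eqref{eq:adm} and Young's inequality,
\[
\psi_i\|v\|_{1-\tilde\theta_i}\le\eps\|v\|_\cV^2
+c_\eps\psi_i^{\tilde p_i}\|v\|_\cH^{2-\tilde p_i}.
\]
So Assumption~\ref{ass:coercive} gives \eqref{eq:C} with
$c(\phi+\psi+\sum_i\psi_i^{\tilde p_i})$ in place of $\chi$. Let $\chi$ be the
smallest nonnegative function for which \eqref{eq:C} holds on a countable dense
subset of $\cV$. It is progressive and has integrable paths. By \eqref{eq:L}, it
satisfies \eqref{eq:C} on all of $\cV$.
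\end{proof}

By \eqref{eq:G}, applied pathwise with $R$ large, every solution is an It\^o process.

\subsection{A-priori estimates}

\begin{proposition}\label{prop:prob}
Let $u$ and $v$ be solutions on $[0,\tau]$, $\tau\le T$, with initial values $u_0$
and $v_0$. For all integers $R\ge1$ and all $b,\ell,\eps>0$,
\begin{equation}\label{eq:tail}
\P(\tau_R(u)<\infty)\le\P(\|u_0\|_\cH>b)+\P(\|\chi\|_{L^1(0,T)}>\ell)
+\frac{(b^2+1)e^\ell}{\kappa R^2},
\end{equation}
and
\begin{equation}\label{eq:stab}
\begin{aligned}
\P(\|u-v\|_{\cM(\tau)}>2\eps)\le{}&\P(\tau_R(u)<\infty)+\P(\tau_R(v)<\infty)\\
&+\P(\|k_R\|_{L^1(0,T)}>\ell)+\P(\|u_0-v_0\|_\cH>b)\\
&+\frac{b^2e^{2\ell+2c_RR^2}}{\kappa_R\eps^2}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{eq:tail}, apply Lemma~\ref{lem:weight}(2) to $u$ on
$[0,\tau\wedge\tau_R(u)]$, using \eqref{eq:C}, $K=\chi$ and $\delta=1$. For
\eqref{eq:stab}, apply it to $u-v$ on $[0,\tau\wedge\tau_R(u)\wedge\tau_R(v)]$ at the
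level $\eps$, using \eqref{eq:M}, $K=L_R(u)+L_R(v)$ and $\delta=0$. The integral of
$K$ over that interval is at most $2\|k_R\|_{L^1(0,T)}+2c_RR^2$.
\end{proof}

\begin{proposition}\label{prop:moment}
Every solution on $[0,T]$ satisfies
$\E\|u\|_{\cM(T)}^2\le c\,(\E\|u_0\|_\cH^2+\E\Psi)$. The constant depends only on
$\kappa$, $\eta$, $\|\phi\|_{L^1(0,T)}$ and the number of the $\psi_i$.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Put $S=\Sigma(u)$ and
\[
\sigma=T\wedge\tau_R(u)\wedge\inf\Big\{t:\int_0^t\|S\|_\cE^2\,ds\ge R\Big\},
\qquad \xi=\big(\E\|u\|_{\cM(\sigma)}^2\big)^{1/2}.
\]
The squared norm of the jump of $u$ at $\sigma$ is at most $[I(S)]_\sigma$, which has
expectation at most $R$. So $\xi<\infty$. Assumption~\ref{ass:coercive} gives the
hypothesis of Lemma~\ref{lem:weight} with
\[
K=2\phi,\qquad\cD=2\kappa\|u\|_\cV^2+2\eta\|S\|_\cE^2,\qquad
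r=2\psi+2\sum_i\psi_i\|u\|_{1-\tilde\theta_i}.
\]
By \eqref{eq:adm} and H\"older's inequality,
$\int_0^\sigma\psi_i\|u\|_{1-\tilde\theta_i}\,ds
\le\|\psi_i\|_{L^{\tilde p_i}(0,T)}\|u\|_{\cM(\sigma)}$. Hence
\[
\Theta:=\E\|u_0\|_\cH^2+\E\int_0^\sigma r\,ds
\lesssim\E\|u_0\|_\cH^2+\E\Psi+\xi\,(\E\Psi)^{1/2}.
\]
The weight $\zeta$ is bounded below by a positive constant. So
Lemma~\ref{lem:weight}(1) and (S1) give
$\E\int_0^\sigma\|u\|_\cV^2\,ds+\E[I(S)]_\sigma\lesssim\Theta$. Now take the supremum
in \eqref{eq:path} and use (S3) and (S5):
\[
\E\sup_{t\le\sigma}\|u(t)\|_\cH^2
\lesssim\Theta+\E[I(S)]_\sigma+\xi\,(\E[I(S)]_\sigma)^{1/2}
\lesssim\Theta+\xi\,\Theta^{1/2}.
\]
Thus $\xi^2\lesssim\Theta$, and so $\xi^2\lesssim\E\|u_0\|_\cH^2+\E\Psi$. Finally let
$R\to\infty$.
\end{proof}

\section{Galerkin approximations}\label{sec:galerkin}

Fix an $\cF_0$-measurable $u_0:\Omega\to\cH$.

\subsection{The projected equation}
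Let $\pi_nx=x\min\{1,n/\|x\|_\cH\}$ be the retraction onto the ball of radius $n$ in
$\cH$. It is $1$-Lipschitz on $\cH$ and maps $\cH_n$ into itself. Put
$A_n=P_nA\circ\pi_n$ and $\Sigma_n=P_n\Sigma\circ\pi_n$.

\begin{lemma}\label{lem:galerkin}
For each $n\ge1$ there is an $\cH_n$-valued It\^o process on $[0,T]$ with
\begin{equation}\label{eq:galerkin}
u_n(t)=P_nu_0-\int_0^tA_n(u_n)\,ds+I(\Sigma_n(u_n))(t).
\end{equation}
Moreover, $\delta_R:=\sup_{n\ge R}\P(\tau_R(u_n)<\infty)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
This is an equation in $\cH_n$ with Lipschitz coefficients, and we recall the usual
argument. By \eqref{eq:bern}, \eqref{eq:G} and \eqref{eq:L}, there is a constant
multiple $\lambda\ge1$ of $k_n$ such that, for $x,x'\in\cH_n$,
\begin{gather*}
\|A_n(x)\|_\cH+\|\Sigma_n(x)\|_\cE^2\le\lambda,\qquad
\|A_n(x)-A_n(x')\|_\cH\le\lambda\|x-x'\|_\cH,\\
\|\Sigma_n(x)-\Sigma_n(x')\|_\cE^2\le\lambda\|x-x'\|_\cH^2 .
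\end{gather*}
Consider the Hilbert space of progressive $\cH_n$-valued processes $x$ for which
$\|x\|_*^2=\E\int_0^T\lambda\exp(-4\int_0^t\lambda\,ds)\|x\|_\cH^2\,dt$ is finite,
and put
\[
\Phi x=-\int_0^\cdot A_n(P_nu_0+x)\,ds+I(\Sigma_n(P_nu_0+x)).
\]
Apply Lemma~\ref{lem:weight}(1) with $K=4\lambda$ and $\cD=3\lambda\|w\|_\cH^2$. For
$w=\Phi x$ we can take $r=2\lambda$, so $\|\Phi x\|_*<\infty$. For $w=\Phi x-\Phi x'$
we can take $r=2\lambda\|x-x'\|_\cH^2$, so
$3\|\Phi x-\Phi x'\|_*^2\le2\|x-x'\|_*^2$. Hence $\Phi$ has a fixed point $x$, and
$u_n=P_nu_0+\Phi x$ solves \eqref{eq:galerkin}.

Let $n\ge R$. Before $\tau_R(u_n)$ we have $\pi_nu_n=u_n$, and therefore
$\langle A_n(u_n),u_n\rangle=\langle A(u_n),u_n\rangle$ and
$\|\Sigma_n(u_n)\|_\cE\le\|\Sigma(u_n)\|_\cE$. So the proof of \eqref{eq:tail}
applies, and $\delta_R$ is at most the right-hand side of \eqref{eq:tail}. Let
$R\to\infty$ and then $b,\ell\to\infty$.
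\end{proof}

\subsection{The Cauchy property}

\begin{proposition}\label{prop:cauchy}
A subsequence of $(u_n)$ is Cauchy in probability in $L^2(0,T;\cV)$.
\end{proposition}

\begin{proof}
Fix an integer $R\ge1$. For $n\ge R$ put
\[
\tau_n=\tau_R(u_n),\qquad
\zeta_n(t)=\one_{\{t<\tau_n\}}\exp\Big(-\int_0^tL_R(u_n)\,ds\Big),
\]
and let $\tilde k(t)=k_R(t)\exp(-\int_0^tk_R\,ds)$. Then
\begin{equation}\label{eq:weights}
\zeta_n\le1,\qquad\int_0^T\zeta_nL_R(u_n)\,dt\le1,\qquad
\zeta_nk_R\le\tilde k,\qquad\int_0^T\tilde k\,dt\le1 .
\end{equation}
Let $\mathbb X$ be the Hilbert space of measurable
$x=(y,S):\Omega\times[0,T]\to\cV\times\cE$ with
\[
\|x\|_{\mathbb X}^2=\E\int_0^T\big(\|y\|_\cV^2+\tilde k\|y\|_\cH^2
+\|S\|_\cE^2\big)\,dt<\infty .
\]
By dominated convergence, $Q_mx\to0$ in $\mathbb X$ for every $x\in\mathbb X$. By
\eqref{eq:G} and \eqref{eq:weights}, the elements $x_n=\zeta_n\,(u_n,\Sigma(u_n))$
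satisfy $\|x_n\|_{\mathbb X}^2\le2R^2+1$.

\textbf{Step 1}: the projection error. For $m\ge R$ and $x=(y,S)\in\mathbb X$ put
\[
J_m(x)=\E\int_0^T\zeta_m\big[(\Sigma(u_m),Q_mS)_\cE
-\langle A(u_m),Q_my\rangle\big]\,dt .
\]
Before $\tau_m$, the two inequalities in \eqref{eq:bern} give
$\|u_m\|_\cV\|Q_my\|_\cH\le R\|Q_my\|_\cV$. Since $\|u_m\|_\cV\le L_R(u_m)^{1/2}$, it
follows from \eqref{eq:G} that
\begin{equation}\label{eq:residual}
|\langle A(u_m),Q_my\rangle|\le(1+c_RR)L_R(u_m)^{1/2}\|Q_my\|_\cV+k_R\|Q_my\|_\cH .
\end{equation}
Also $\|\Sigma(u_m)\|_\cE\le L_R(u_m)^{1/2}$. By \eqref{eq:weights} and the
Cauchy--Schwarz inequality, the integral defining $J_m(x)$ converges absolutely, and
\begin{equation}\label{eq:J}
|J_m(x)|\le(3+c_RR)\,\|Q_mx\|_{\mathbb X}.
\end{equation}

\textbf{Step 2}: comparison of two approximations. Let $n\ge m\ge R$ and
$\tau=T\wedge\tau_n\wedge\tau_m$. On $[0,\tau)$ the retractions are inactive, so
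$w=u_n-u_m$ has the coefficients
\[
a=P_nA(u_n)-P_mA(u_m),\qquad S=P_n\big(\Sigma(u_n)-P_m\Sigma(u_m)\big).
\]
Since $P_nw=w$ and $Q_mw=Q_mu_n$,
\[
\langle a,w\rangle=\langle A(u_n)-A(u_m),w\rangle+\langle A(u_m),Q_mu_n\rangle .
\]
Since $P_n$ and $Q_m$ are orthogonal projections in $\cE$,
\begin{align*}
\|S\|_\cE^2&\le\|\Sigma(u_n)-\Sigma(u_m)+Q_m\Sigma(u_m)\|_\cE^2\\
&=\|\Sigma(u_n)-\Sigma(u_m)\|_\cE^2+2(\Sigma(u_m),Q_m\Sigma(u_n))_\cE
-\|Q_m\Sigma(u_m)\|_\cE^2 .
\end{align*}
We drop the last term. By \eqref{eq:M}, the hypothesis of Lemma~\ref{lem:weight}
holds with $K=L_R(u_n)+L_R(u_m)$, $\cD=\kappa_R\|w\|_\cV^2$ and
\[
r=2(\Sigma(u_m),Q_m\Sigma(u_n))_\cE-2\langle A(u_m),Q_mu_n\rangle .
\]
The weight factorizes: $\one_{[0,\tau)}\zeta=\zeta_n\zeta_m$ a.e. Therefore
$\E\int_0^\tau\zeta r\,dt=2J_m(x_n)$, and this integral converges absolutely by
Step~1. On $\Gamma=\{\tau>0\}\in\cF_0$, the initial value $w(0)=Q_mP_nu_0$ has norm
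at most $\min\{R,\|Q_mu_0\|_\cH\}$. So Lemma~\ref{lem:weight}(1) gives
\begin{equation}\label{eq:key}
\kappa_R\,\E\int_0^T\zeta_n\zeta_m\|u_n-u_m\|_\cV^2\,dt
\le\E\min\{R^2,\|Q_mu_0\|_\cH^2\}+2J_m(x_n).
\end{equation}

\textbf{Step 3}: the iterated limit. By weak compactness and a diagonal argument,
there is one subsequence along which $(x_n)$ converges weakly in $\mathbb X$ for every
$R$. From now on $n$ runs through this subsequence. Fix $R$ and let $x$ be the weak
limit. By \eqref{eq:J}, for each $m$,
\[
\lim_{n\to\infty}J_m(x_n)=J_m(x)\le(3+c_RR)\|Q_mx\|_{\mathbb X},
\]
and the right-hand side tends to $0$ as $m\to\infty$. Hence \eqref{eq:key} yields
\begin{equation}\label{eq:iterated}
\lim_{m\to\infty}\limsup_{n\to\infty}\,
\E\int_0^T\zeta_n\zeta_m\|u_n-u_m\|_\cV^2\,dt=0 .
\end{equation}

\textbf{Step 4}: removal of the weights. On the event where $\tau_n=\tau_m=\infty$
and $\|k_R\|_{L^1(0,T)}\le\ell$, we have $\zeta_n\zeta_m\ge e^{-2\ell-2c_RR^2}$ on
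$[0,T]$. By \eqref{eq:iterated} and Markov's inequality, for every $\eps>0$,
\[
\limsup_{m\to\infty}\limsup_{n\to\infty}\P\big(\|u_n-u_m\|_{L^2(0,T;\cV)}>\eps\big)
\le2\delta_R+\P(\|k_R\|_{L^1(0,T)}>\ell).
\]
Letting $\ell\to\infty$ and then $R\to\infty$ shows that the left-hand side is zero.
Now write $u_n-u_{n'}=(u_n-u_m)-(u_{n'}-u_m)$, let $n,n'\to\infty$ along the
subsequence, and then let $m\to\infty$.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\subsection{Existence and uniqueness}

\begin{theorem}[{\cite[Theorem~7.1]{BGV}}]\label{thm:global}
Let Assumptions~\ref{ass:local} and~\ref{ass:coercive} hold, and let
$u_0:\Omega\to\cH$ be $\cF_0$-measurable. Then \eqref{eq:spde} has a unique global
solution, with paths in $D([0,\infty);\cH)\cap L^2_{\rm loc}([0,\infty);\cV)$. For
every $T>0$ there is a constant $c_T$, independent of $u_0$, such that
\begin{multline*}
\E\sup_{t\le T}\|u(t)\|_\cH^2+\E\int_0^T\|u\|_\cV^2\,dt\\
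\le c_T\Big(\E\|u_0\|_\cH^2+\E\|\psi\|_{L^1(0,T)}
+\sum_i\E\|\psi_i\|_{L^{\tilde p_i}(0,T)}^2\Big).
\end{multline*}
\end{theorem}

\begin{proof}
For uniqueness, take $u_0=v_0$ in \eqref{eq:stab} and let $b\to0$, $\ell\to\infty$
and $R\to\infty$, in this order. The estimate is Proposition~\ref{prop:moment}. By
uniqueness, it remains to construct a solution on a fixed interval $[0,T]$.

By Proposition~\ref{prop:cauchy}, a subsequence of $(u_n)$ converges to a progressive
$\cV$-valued process $\bar u$, both almost surely in $L^2(0,T;\cV)$ and a.e.\ in
$\cV$. If $\|\bar u\|_{L^\infty(0,T;\cH)}>R$, then $\tau_R(u_n)<\infty$ for all large
$n$ in the subsequence. So Fatou's lemma gives
\[
\P(\|\bar u\|_{L^\infty(0,T;\cH)}>R)\le\delta_R .
\]
In particular, $\bar u\in L^\infty(0,T;\cH)$ almost surely.

Fix $R$. The retraction $\pi_R$ is continuous on $\cV$ and does not increase the norm
of $\cV$. By \eqref{eq:L} and the strong convergence of $P_n$, we have a.e.
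\[
P_nA(\pi_Ru_n)\to A(\pi_R\bar u)\ \text{ in }\cV^*,\qquad
P_n\Sigma(\pi_Ru_n)\to\Sigma(\pi_R\bar u)\ \text{ in }\cE .
\]
By \eqref{eq:G},
$\|A(\pi_Ru_n)\|_{\cV^*}+\|\Sigma(\pi_Ru_n)\|_\cE^2\le3L_R(u_n)$, and this majorant
converges in $L^1(0,T)$ almost surely. By Vitali's theorem, the two limits therefore
hold almost surely in $L^1(0,T;\cV^*)$ and $L^2(0,T;\cE)$.

For each $n\ge R$, we have $\pi_Ru_n=\pi_nu_n=u_n$ and $\pi_R\bar u=\bar u$ outside
an event of probability at most $2\delta_R$. Since $\delta_R\to0$, it follows that,
in probability,
\[
A_n(u_n)\to A(\bar u)\ \text{ in }L^1(0,T;\cV^*),\qquad
\Sigma_n(u_n)\to\Sigma(\bar u)\ \text{ in }L^2(0,T;\cE).
\]
By \eqref{eq:galerkin} and (S2), $u_n$ converges in $\cV^*$, uniformly on $[0,T]$ in
probability, to
\[
u=u_0-\int_0^\cdot A(\bar u)\,ds+I(\Sigma(\bar u)).
\]
Hence $u=\bar u$ a.e. By \eqref{eq:G}, $u$ is an It\^o process, so it is c\`adl\`ag
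in $\cH$ by Proposition~\ref{prop:ito}. Thus $u$ is a solution.
\end{proof}

\subsection{Continuous dependence on the initial data}

\begin{theorem}[{\cite[Theorem~7.5]{BGV}}]\label{thm:dep}
In the setting of Theorem~\ref{thm:global}, let $u$ and $u^j$ be the solutions with
initial values $u_0$ and $u_0^j$, and let $T>0$. If $u_0^j\to u_0$ in $\cH$ in
probability, then $\|u^j-u\|_{\cM(T)}\to0$ in probability. If in addition
$\sup_j\E\|u_0^j\|_\cH^2<\infty$ and $\E\Psi<\infty$, then
$\E\|u^j-u\|_{\cM(T)}^q\to0$ for all $q\in(0,2)$.
\end{theorem}

\begin{proof}
The sequence $(u_0^j)$ is bounded in probability. So by \eqref{eq:tail},
$\sup_j\P(\tau_R(u^j)<\infty)\to0$ as $R\to\infty$. Apply \eqref{eq:stab} to $u$ and
$u^j$, and let $j\to\infty$, $b\to0$, $\ell\to\infty$ and $R\to\infty$, in this
order. This proves the first claim.

Under the additional hypotheses, $\E\|u_0\|_\cH^2<\infty$ by Fatou's lemma. By
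Proposition~\ref{prop:moment}, $\|u^j-u\|_{\cM(T)}$ is bounded in $L^2(\Omega)$. Its
$q$-th powers are therefore uniformly integrable, and the second claim follows.
\end{proof}

\begin{remark}
The condition $\E\Psi<\infty$ for the convergence of moments is tacit in \cite{BGV},
where the proof uses that the right-hand side of the energy estimate is finite. It
cannot be omitted. Take $\cV=\cH=\R^2$, no noise, and the system $x'=\xi$,
$y'=x\tanh y$, where $\xi\ge0$ is $\cF_0$-measurable and $\E\xi^q=\infty$. Both
assumptions hold, with $\psi=\xi^2$. The solution starting at $(0,0)$ has $y\equiv0$.
The one starting at $(0,1/j)$ has $\sinh y(1)=e^{\xi/2}\sinh(1/j)$, so
$y(1)\notin L^q(\Omega)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We may assume $\gamma>\frac12$. Assumption~\ref{ass:local} holds with $A_L=A_0$,
$A_S=0$, $\beta_B=\beta_C=1$, $\beta_G=\beta_H=\gamma$, small $\rho_G=\rho_H>0$,
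$f=F(0)$, and $F-F(0)$ in place of $F$. Moreover,
\[
\|\Sigma(v)\|_\cE^2\le(1+\eta)\|\Sigma_0v\|_\cE^2+c_\eta(1+\|v\|_\gamma^2),\qquad
\|v\|_\gamma^2\le\eps\|v\|_\cV^2+c_\eps\|v\|_\cH^2 .
\]
Choosing first $\eta$ and then $\eps$ small gives Assumption~\ref{ass:coercive} with
constant $\phi$ and $\psi$ and without any $\psi_i$. Now apply
Theorems~\ref{thm:global} and~\ref{thm:dep}.
\end{proof}

\begin{remark}
Apart from the moment bounds, the proofs of Theorems~\ref{thm:global}
and~\ref{thm:dep} use only \eqref{eq:M}, \eqref{eq:L}, \eqref{eq:G} and \eqref{eq:C}.
Existence, uniqueness and continuity in probability therefore hold for all
progressively measurable coefficients with these four properties, whether or not they
are quasilinear. In particular, $\eta=0$ is allowed, as anticipated in
\cite[Remark~7.2]{BGV}.
\end{remark}

\end{document}
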